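\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{latexsym}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{{\bf N}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\la}{{\Lambda}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\Cp}{{\rm Cap}}
\def\endpf{\hfill$\Box$\medskip}
\def\endrm{\hfill$\diamond$\medskip}

\begin{document}

\title{The number of ancestors in the spatial $\la$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many ancestors a sample has in the spatial
$\la$-coalescent on $\bZ^d$, for every $\la$ that comes down from infinity.
The ancestors of $n$ individuals from one site immediately fill an
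$\ell^1$-ball, whose radius we identify. For an arbitrary finite sample, in any
dimension and at any time $t\ge1$, the number of ancestors is given up to
constant factors by a capacity of the union of these balls. In particular, for
$d\geq 3$ the number of lines that never merge is comparable to the Newtonian
capacity. For $d\ge2$ we also show that the ancestors of a large sample are
distributed according to a solution of $\partial_tu=\frac1{2d}\nabla^2u-\frac12u^2$
with infinite initial data, which yields exact asymptotics. Our results prove
two predictions of Angel, Berestycki and Limic (2012), and give the size of
the initial state of the Kingman limit found by Limic and Sturm (2006).
\end{abstract}

\emph{AMS 2020 Subject Classification.} Primary 60J90, 60K35; secondary 31C20, 35K58

\emph{Key words and phrases.} $\la$-coalescent, structured coalescent,
capacity, shape theorem, hydrodynamic limit

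\newpage

\section{Introduction}

The {\em spatial $\la$-coalescent} of Limic and Sturm \cite{LS} describes the
ancestry of a sample from a population that lives in colonies. The ancestral
lines, called {\em blocks}, perform independent random walks. Blocks at the
same site merge as in the $\la$-coalescent of Pitman \cite{P} and Sagitov
\cite{Sa}: while a site holds $b$ blocks, any given $k$ of them merge at rate
\[
\lambda_{b,k}:=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,d\la(x).
\]
Here $\la$ is a finite non-zero measure, and $\la=\delta_0$ gives Kingman's
coalescent. We study the number $N_t$ of blocks at time $t$, that is, the
number of ancestors of the sample.

Without space this quantity is well understood. Put
$\gamma_b:=\sum_{k=2}^b\binom bk(k-1)\lambda_{b,k}$. Schweinsberg \cite{Sch}
proved that the coalescent comes down from infinity exactly when
\begin{equation}
\label{Edown}
\sum_{b\ge2}\frac1{\gamma_b}<\infty,
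\end{equation}
and Berestycki et al.~\cite{BBL} found the speed at which it does so. In
\cite{LS} the criterion is extended to finite graphs. It is also shown there
that on a large torus in $d\ge3$ dimensions the genealogy of a sample is
Kingman's coalescent, started from the $N_\infty$ blocks that would never merge
on $\bZ^d$. Apart from a time constant, both $\la$ and the geometry of the
sample enter the limit only through this initial state.

On infinite graphs, most of what is known concerns translation invariant
initial states, see Bramson and Griffeath \cite{BG}, van den Berg and Kesten
\cite{BK} and Hermon et al.~\cite{HLYZ}. The work closest to ours is that of
Angel, Berestycki and Limic \cite{ABL}, who start $n$ blocks at one site. They
prove that $N_t\to\infty$ as $n\to\infty$, for every $\la$. For Kingman's
coalescent and the Beta-coalescents on $\bZ^d$ they show that $N_t$ is of order
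$r^d$ at fixed times, where $r=\log^*n$ and $r=\log\log n$ respectively. At
times of order $r^2$ they obtain the orders $r^{d-2}$ for $d\ge3$ and $\log r$
for $d=2$. On heuristic grounds they predict the radius $r$ for general $\la$,
and they predict that the rescaled system follows a semilinear heat equation.

\smallskip
Throughout the paper we assume (\ref{Edown}), and blocks perform simple random
walks on $\bZ^d$ with jump rate $1$. We write $\Delta$, $P_t$ and $p_t(x)$ for
the generator, semigroup and transition probabilities of the walk, $|x|$ for the
$\ell^1$-norm, and $B(x,r)$ for the closed $\ell^1$-ball. A {\em sample} is a
non-zero, finitely supported family $(n_x)$ of non-negative integers, where $n_x$
is the initial number of blocks at $x$. Set $\lambda:=\la([0,1])$.

Let $\gamma(q)$, $q\ge0$, be the linear interpolation of $(\gamma_b)$, with
$\gamma_0=\gamma_1=0$, and define
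\begin{equation}
\label{ER}
\phi(q):=1+\frac{\gamma(q)}q,\qquad f(q):=\int_0^q\frac{dr}{\phi(r)},\qquad
R(n):=\min\{k\ge0:f^k(n)\le2\},
\end{equation}
where $f^k$ is the $k$th iterate. In Section \ref{SPR} we prove that $n$ blocks
started at the origin fill the ball of radius $(1+o(1))R(n)$, and we find the
exact asymptotics of $N_t$ at fixed times (Theorem \ref{Tshape}). Up to an
inessential normalization, $R(n)$ is the radius predicted in
\cite[Section 1.2]{ABL}.

The main result, in Section \ref{CAP}, covers all samples and all times $t\ge1$.
Define
\[
G_t(x):=\int_0^\infty e^{-r/t}p_{2r}(x)\,dr,\qquad g(t):=\frac1\lambda+G_t(0),
\]
and, for finite $A\subset\bZ^d$,
\[
\Cp_t(A)^{-1}:=\min\Big\{\sum_{x,y}\nu(x)\nu(y)G_t(x-y):\
\nu\mbox{ a probability measure on }A\Big\}.
\]
Theorem \ref{Tcap} states that
\begin{equation}
\label{Emain}
E[N_t]\asymp g(t)\,\Cp_t\Big(\bigcup_{x:\,n_x\ge1}B(x,R(n_x))\Big),
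\end{equation}
with constants that depend only on $\la$ and $d$. For $d\ge3$ one may take
$t=\infty$, and then $\Cp_\infty$ is twice the Newtonian capacity. The lower
bound rests on a second moment estimate. For the upper bound we adapt to the
particle system the test function method of Baras and Pierre \cite{BP} for
removable singularities of semilinear equations. A continuum relative of
(\ref{Emain}) is the description by capacity of the sets that super-Brownian
motion can hit, see \cite{Pe,LG}.

Finally, in Section \ref{ASY} we prove the second prediction of \cite{ABL}
(Theorem \ref{Thydro}). One consequence is that for $n$ blocks started at one
site of $\bZ^d$, $d\ge3$,
\[
\frac{N_\infty}{R(n)^{d-2}}\to\frac{c_d}\kappa\quad\mbox{in probability},
\]
where $\kappa=1/g(\infty)$ is the time constant of \cite{LS}, and
$c_d\in(0,\infty)$ depends only on $d$. Kinetic limits of this kind are known
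for Brownian particles with regular initial data, see Sznitman \cite{Sz} and
Hammond and Rezakhanlou \cite{HR}. In our case the initial data are infinite,
and the estimates behind (\ref{Emain}) are needed to identify the limit.

\section{Construction and basic estimates}
\label{CON}

Constants $c,C\in(0,\infty)$ may change from line to line, and depend only on
$\la$ and $d$ unless stated otherwise. We use the local central limit theorem
(see \cite[Chapter 2]{LL}) and the standard bounds $\sup_rp_r(z)\le C|z|^{-d}$
and, for $r\ge1/2$,
\begin{equation}
\label{Eheat}
p_r(z)\le Cr^{-d/2}e^{-c|z|/\sqrt r},\qquad
p_r(z)\ge cr^{-d/2}\ \mbox{ if }|z|\le d\sqrt r.
\end{equation}
The function $g$ is increasing. As $t\to\infty$ it is of order $\sqrt t$ for
$d=1$, asymptotic to $(\log t)/2\pi$ for $d=2$, and bounded for $d\ge3$. We put
\[
m(t):=t^{d/2-1}g(t),
\]
so that $m(t)\ge c$ for $t\ge1$.

We work with the following variant of the Poisson construction in \cite{LS}.
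Label the initial blocks $1,2,\ldots$ and attach independent walks $X_i$ to the
labels. Each site carries an independent Poisson process of atoms $(t,I)$,
$I\subset\bN$, with intensity
\[
dt\otimes\Big(\int_{(0,1]}{\rm Ber}_x(dI)\,x^{-2}d\la(x)
+\la(\{0\})\sum_{i<j}\delta_{\{i,j\}}(dI)\Big),
\]
where under ${\rm Ber}_x$ each label belongs to $I$ independently with
probability $x$. The pair $\{i,j\}$ is {\em marked} at time $t$ if
$X_i(t)=X_j(t)$ and this site has an atom $(t,I)$ with $i,j\in I$. A label is
{\em removed} when it is marked together with a smaller label that has not been
removed earlier. The remaining labels are the least elements of the blocks, and
their walks give the locations of the blocks. Walks and marks stay defined after
removal. In particular, the blocks are a subfamily of a family of independent
walks.

Let $\xi_t(x)$ be the number of blocks at $x$, and $\rho_t(x):=E[\xi_t(x)]$.
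Suppose that some blocks are colored, and that a merged block is colored if one of
its parts is. By sampling consistency the colored blocks again form a spatial
$\la$-coalescent. This has three consequences (cf.~\cite[Lemma 15]{LS}). The
process $\xi$ is stochastically increasing in its initial state. Deleting blocks
during the evolution gives a smaller process. And if the initial blocks are split
into classes, then $\xi$ is bounded by a sum of coalescents, one for each class.

Let $\xi^*$ be the process started from infinitely many blocks at every site. It
is an increasing limit of finite systems, so it dominates all others and its law
is translation invariant. Put $\rho^*(t):=E[\xi^*_t(0)]$, a non-increasing
function of $t$.

Let $\tau_{ij}$ be the first time at which $\{i,j\}$ is marked, and
$\tau:=\tau_{12}$. Subscripts on $P$ and $E$ indicate starting points.

\begin{Lemma}
\label{Lpair}
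For every measurable $F\ge0$ on $\bR_+\times\bZ^d$,
\begin{align}
\label{Erenew}
&E_{x,y}\int_0^\infty F(r,X_1(r))1_{\{X_1(r)=X_2(r)\}}\,dr\\
&\quad=E_{x,y}\Big[\frac{F(\tau,X_1(\tau))}\lambda
+\int_0^\infty\sum_zp_r(z)^2F(\tau+r,X_1(\tau)+z)\,dr;\ \tau<\infty\Big].\nonumber
\end{align}
Moreover, for $t\ge1$,
\begin{gather}
\label{Etwo}
P_{x,y}[\tau\le t]\le\frac{e\,G_t(x-y)}{g(t)},\qquad
\sum_yP_{x,y}[\tau\le t]\le\frac{e\,t}{g(t)},\\
\label{Ethree}
\sum_{y,z}P_{x,y,z}[\tau_{12}\le t,\ \tau_{13}\le t]\le C\Big(\frac t{g(t)}\Big)^2.
\end{gather}
\end{Lemma}
{\em Proof.}
Split the integral in (\ref{Erenew}) at $\tau$. The part before $\tau$ gives the
first term, since marks occur at rate $\lambda$ while the walks agree. The rest
gives the second term, by the strong Markov property. With $F=e^{-r/t}$ we get
$E_{x,y}[e^{-\tau/t}]=G_t(x-y)/g(t)$, and (\ref{Etwo}) follows because
$\sum_xG_t(x)=t$.

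For (\ref{Ethree}), let $a$ denote the sum in (\ref{Etwo}). On
$\{\tau_{12}\le\tau_{13}\le t\}$, either $X_3(\tau_{12})=X_1(\tau_{12})$ or
$\{1,3\}$ is marked during $(\tau_{12},\tau_{12}+t]$. The walk $X_3$ is
independent of $(X_1,X_2,\tau_{12})$ and preserves counting measure. Apply the
strong Markov property at $\tau_{12}$, and sum first over $z$ and then over $y$.
This bounds the left side of (\ref{Ethree}) by $2a(1+a)$, and $t/g(t)\ge c$.
\endpf

\begin{Lemma}
\label{Lloss}
Let $s\ge1$, and start $k$ blocks anywhere in a cube $Q$ of side
$\lceil\sqrt s\rceil$. Then
\[
E[k-N_s]\ge c\,\frac{k(k-1)}{m(s)+k}.
\]
\end{Lemma}
{\em Proof.}
Write $m=m(s)$, and join two labels by an edge if they are marked during
$[s/2,s]$. By (\ref{Eheat}), two walks spend an expected time of at least
$cs^{1-d/2}$ together in this interval. By (\ref{Erenew}), applied from time $s/2$
with $F=1_{\{r\le s/2\}}$, this expected time is at most $e\,g(s)$ times the
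probability of the edge. So each edge is present with probability at least $c/m$.
At time $s/2$ each walk is at any given site with probability at most $Cs^{-d/2}$.
So by (\ref{Ethree}) two given adjacent edges are both present with probability at
most $C/m^2$.

Every edge has an endpoint that is removed by time $s$. Hence $k-N_s$ is at least
the number of isolated edges, and
\[
E[k-N_s]\ge k(k-1)\big(c/m-C(k-2)/m^2\big).
\]
This proves the claim for $k\le k_0:=\max\{2,\lfloor\eps m\rfloor\}$, if $\eps$
is a small constant. For $k>k_0$, form $\lfloor k/k_0\rfloor$ classes of size
$k_0$. Each loses at least $ck_0$ blocks on average, so $E[k-N_s]\ge ck$.
\endpf

The first part of the next lemma is a form of the uniform coming down from
infinity of \cite{LS}. The second follows the method of \cite{BG}.

\begin{Lemma}
\label{Ldens}
We have $\rho^*(t)<\infty$ for $t>0$, and $\rho^*(t)\le Cg(t)/t$ for $t\ge1$.
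\end{Lemma}
{\em Proof.}
By \cite[Lemma 2(ii)]{LS},
\begin{equation}
\label{Eincr}
\gamma_{b+1}-\gamma_b=\int_{[0,1]}\frac{1-(1-x)^b}x\,d\la(x),
\end{equation}
where the integrand equals $b$ at $x=0$. So $\gamma$ is convex, and for a finite
system Jensen's inequality gives
\begin{equation}
\label{Eode}
\partial_t\rho_t\le\Delta\rho_t-\gamma(\rho_t).
\end{equation}
By the maximum principle, $\max_x\rho_t(x)$ is a subsolution of $y'=-\gamma(y)$.
By (\ref{Edown}) it is bounded at each $t>0$, uniformly in the initial state.
Thus $\rho^*(t)<\infty$.

Now split the blocks of $\xi^*_r$ into classes according to a tiling by cubes $Q$
of side $\lceil\sqrt s\rceil$. The function $k\mapsto k(k-1)/(m+k)$ is convex on
$\bR_+$. Lemma \ref{Lloss} and translation invariance therefore give
$\rho^*(r+s)\le(1-c)\rho^*(r)$ whenever $|Q|\rho^*(r)\ge m(s)+2$. Hence
\[
\rho^*(r+s)\le\max\{(1-c)\rho^*(r),\beta(s)\},\qquad\beta(s):=Cg(s)/s,
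\]
and we may assume $\beta(1)\ge\rho^*(1)$. As $\beta(2s)\ge\beta(s)/2$, a bounded
number of steps of length $2s$ brings $\rho^*$ from below $\beta(s)$ to below
$\beta(2s)$. So $\rho^*(C2^j)\le\beta(2^j)$ for all $j\ge0$, which suffices.
\endpf

\section{Spreading out from one site}
\label{SPR}

In this section the process starts from $n$ blocks at the origin, and $R=R(n)$.
We first collect some properties of the functions in (\ref{ER}), and then bound the
occupied region from outside and from inside.

Since $\gamma$ is convex, $\phi$ is non-decreasing, and by (\ref{Edown}) it is
unbounded. Also $\gamma_b\le\lambda\binom b2$. So $f$ is increasing, concave and
unbounded, $f(q)=o(q)$, and $1<f(q)<q$ for $q>1$. It follows that $R(\cdot)$ is
finite, non-decreasing and unbounded. Put
\[
\Psi(q):=q\phi(q)=q+\gamma(q).
\]
The right side of (\ref{Eincr}) is concave in $b$ and vanishes at $b=0$. Hence
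$\gamma_b\ge\frac{b-1}2(\gamma_{b+1}-\gamma_b)$, which gives
$q\Psi'(q)\le\omega\Psi(q)$ with $\omega:=6+\lambda$. Therefore
\begin{equation}
\label{Edouble}
\Psi(aq)\ge a^\omega\Psi(q),\qquad0<a\le1.
\end{equation}
The next lemma says that a constant factor in front of $f$ does not matter.

\begin{Lemma}
\label{Literate}
Fix $\eps\in(0,1)$ and $a>0$, and let $F:=af$.
\begin{itemize}
\item[(i)] If $a\ge1$, there is $C=C(a,\eps)$ such that
$F^k(n)\le\max\{f^r(n),C\}$ whenever $k\ge(1+\eps)r+C$.
\item[(ii)] If $a\le1$, then $F^k(n)\to\infty$ as $n\to\infty$, uniformly in
$k\le(1-\eps)R(n)$.
\end{itemize}
\end{Lemma}
{\em Proof.}
Fix an integer $j\ge2/\eps$.

(i) By concavity $F^{j+1}\le a^{j+1}f^{j+1}$. Since $f(q)=o(q)$, there is $C$ with
$a^{j+1}f(q)\le\max\{q,C\}$ for all $q$. So $F^{j+1}\le\max\{f^j,C\}$, and by
induction $F^{i(j+1)}\le\max\{f^{ij},C\}$. Further applications of $F$ preserve
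this bound.

(ii) By concavity $F^j(q)\ge a^jf^j(q)$, which is at least $f^{j+1}(q)$ when
$f^j(q)\ge C$. So $F^{ij}(n)\ge f^{i(j+1)}(n)$ as long as the right side is at
least $C$. Take $i=\lceil k/j\rceil$. Then $F^k(n)\ge F^{ij}(n)$, and
$R(n)-i(j+1)\to\infty$, which forces $f^{i(j+1)}(n)\to\infty$.
\endpf

\begin{Proposition}
\label{Pout}
There are a constant $q_0$ and integers $k(n)\ge0$ with
$\limsup_nk(n)/R(n)\le1$ such that, for all $t\ge0$ and $j\ge0$,
\[
\rho_t(x)\le q_0\,t^j/j!\qquad\mbox{if }|x|\ge k(n)+j.
\]
\end{Proposition}
{\em Proof.}
Let $y_k(t):=\max_{|x|\ge k}\rho_t(x)$ and $Y_k:=\sup_ty_k(t)$, so $Y_0\le n$. By
(\ref{Eode}),
\begin{equation}
\label{Ecascade}
\partial_t\rho_t(x)\le y_k(t)-\Psi(\rho_t(x)),\quad\rho_0(x)=0,
\qquad|x|\ge k+1.
\end{equation}
It suffices to find $k(n)$ with $Y_{k(n)}\le q_0$, since we can then integrate
(\ref{Ecascade}) $j$ times. We combine two bounds on $Y_k$. The first ignores the
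timing of the arrivals, and is accurate once $\phi$ is small.

{\em First bound.}
By (\ref{Ecascade}), $Y_{k+1}\le\Psi^{-1}(Y_k)$. Fix $q_0\ge2$ with
$\phi(q_0)\ge e$, and set $\ell:=\max\{1,\log\phi\}$ and
$I(q):=\int_1^qdr/(r\ell(r))$. Since $f(q)\ge q/\phi(q)$,
\[
I(q)-I(f(q))\le\frac{\ell(q)}{\ell(f(q))}\le1+\ell(q)-\ell(f(q)),\qquad q\ge2.
\]
Summing along the orbit of $q$ gives $I(q)\le R(q)+\ell(q)+1$. If
$q':=\Psi^{-1}(q)\ge q_0$, then $\log(q/q')=\ell(q')$, and so
\[
I(q)-I(q')\ge\frac{\ell(q')}{\ell(q)}\ge1-\big(\ell(q)-\ell(q')\big).
\]
Summing again, we conclude that
\begin{equation}
\label{Efirst}
Y_k\le q\quad\mbox{implies}\quad Y_{k+i}\le q_0\ \mbox{ for }i\ge R(q)+2\ell(q)+2.
\end{equation}
In particular a finite $k(n)$ exists for each $n$, and from now on $n$ is large.

{\em Second bound.}
Choose $b$ with $\phi(b)=R^2$. Let $\tilde\phi(q):=\phi(\max\{q,b\})$,
$\tilde\Psi(q):=q\tilde\phi(q)$ and $\tilde f(q):=\int_0^qdr/\tilde\phi(r)$. Then
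$\tilde\Psi$ satisfies (\ref{Edouble}), and
\[
\Psi(b+w)\ge b+\tilde\Psi(w),\qquad\tilde f(w)\le\min\{f(w),w/R^2\},\qquad w\ge0.
\]
Fix $a>4$ with $(1-4/a)^\omega\ge1/2$. Put $\alpha_k:=\frac12(1-a/R^2)^k$, which is
at least $1/4$ for $k\le3R$. Let $V_k$ solve
\[
V_k'=-\alpha_k\tilde\Psi(V_k),\qquad V_k(0)=(af)^k(n).
\]
We claim that
\begin{equation}
\label{Esecond}
y_k\le b+V_k,\qquad k\le3R.
\end{equation}
For $k=0$ this holds because $\gamma(b+w)\ge\frac12\Psi(b+w)\ge\frac12\tilde\Psi(w)$,
so that $b+V_0$ is a supersolution of $y'=-\gamma(y)$.

Assume (\ref{Esecond}) for some $k<3R$, and let $F:=a\tilde f(V_k)$. Splitting the
integral that defines $\tilde f(V_k)$ at $F$, we find
$\tilde f(V_k)\le F/R^2+V_k/\tilde\phi(F)$. This says that
$(1-a/R^2)\tilde\Psi(F)\le aV_k$. Hence
\[
F'=-a\alpha_kV_k\le-\alpha_{k+1}\tilde\Psi(F),\qquad F(0)\le V_{k+1}(0),
\]
and so $F\le V_{k+1}$. Thus $w:=V_{k+1}-\tilde f(V_k)/\alpha_k$ satisfies
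$w\ge(1-4/a)V_{k+1}$. By the choice of $a$,
\[
w'=V_k-\alpha_{k+1}\tilde\Psi(V_{k+1})\ge V_k-\tilde\Psi(w)\ge y_k-\Psi(b+w).
\]
Comparison with (\ref{Ecascade}) gives $y_{k+1}\le b+w\le b+V_{k+1}$, which proves
(\ref{Esecond}).

{\em Conclusion.}
By (\ref{Edouble}), $\ell(2b)=O(\log R)$. If $n\le b$, then (\ref{Efirst}) with
$k=0$ and $q=n$ allows $k(n)=R+O(\log R)$. Otherwise let $r\in[1,R]$ be minimal with
$f^r(n)\le b$. Since $b\to\infty$, Lemma \ref{Literate}(i) and (\ref{Esecond}) give
$Y_k\le2b$ for $k=\lceil(1+\eps)r+C\rceil$. Moreover $R(2b)\le R(b)+1\le R-r+2$.
Now (\ref{Efirst}) allows $k(n)=(1+\eps)R+O(\log R)$, and $\eps$ is arbitrary.
\endpf

For the inner bound we follow the blocks along a shortest path, as in \cite{ABL}.
At each site we use a martingale estimate in the spirit of \cite{BBL}. Condition
(\ref{Edown}) makes the errors summable.

\begin{Proposition}
\label{Pin}
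Fix $\eps,\delta\in(0,1]$ and $j\in\bN$. The probability that $\xi_t(x)\ge j$ for
some $t\le\delta$ tends to $1$ as $n\to\infty$, uniformly in $|x|\le(1-\eps)R$.
\end{Proposition}
{\em Proof.}
First consider a single site at which $M$ blocks arrive at prescribed times. They
merge there, and each leaves for good at rate $1$. A departure is {\em successful}
with probability $1/2d$, independently of everything else. We claim that for large $M$
\begin{equation}
\label{Estep}
P\Big[\mbox{fewer than }\frac{f(M)}{200d}\mbox{ successes}\Big]
\le Cs_1+\frac C{f(M)},\qquad s_1:=\int_{f(M)}^M\frac{dq}{\Psi(q)}.
\end{equation}
Let $Y$ be the number of blocks present, and let $W\ge Y$ be the number present or
still to arrive. The process $W$ decreases from $M$ to $0$. Its jump sizes,
weighted by their rates, have sum $\Psi(Y)$, and their squares have sum at most
$Y+\lambda Y(Y-1)$.

Measure time by the clock $s=\int(Y/W)\,dt$, which runs until $W=0$. In this clock,
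the sum of the relative jumps $(W_{s-}-W_s)/W_{s-}$ has compensator
$\int\phi(Y)\,ds$, and the sum of their squares has compensator at most
$(1+\lambda)s$. By the inequalities of Doob and Markov, outside an event of
probability $Cs_1$ the compensated sum stays in $[-1,1]$ and the sum of squares
stays below $1/4$, up to clock time $s_1$. Then no relative jump exceeds $1/2$, so
$W$ stays positive and the clock does reach $s_1$. Since $\log(1-u)\ge-u-u^2$ for
$0\le u\le1/2$, we also have
\[
\log W_s\ge\log W_{r-}-\int_r^s\phi(W_u)\,du-3,\qquad0\le r\le s\le s_1.
\]
Let $v$ solve $v'=-\Psi(v)$ with $v(0)=M$, so that $v(s_1)=f(M)$. Take for $r$ the
supremum of the times in $[0,s]$ at which $W\ge v$. Then $W_{r-}\ge v(r)$, and
$\phi(W)\le\phi(v)$ on $(r,s]$. Hence $W_s\ge e^{-3}v(s)$, and
\[
\int_0^\infty Y\,dt\ge\int_0^{s_1}W_s\,ds\ge e^{-3}\big(f(M)-f(f(M))\big)\ge f(M)/50.
\]
The successes form a Poisson process of rate $1/2d$ in the clock $\int Y\,dt$, so
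(\ref{Estep}) follows from Chebyshev's inequality.

Now let $0=x_0,\ldots,x_k=x$ be a shortest path, where we may assume $k\ge1$. Put
$n_0:=n$ and $n_{i+1}:=\lfloor f(n_i)/200d\rfloor$. By Lemma \ref{Literate}(ii) with
$a=1/400d$, we have $n_k\to\infty$ uniformly. Delete each block that makes a jump other
than one from some $x_i$ to $x_{i+1}$, and delete all arrivals at $x_i$ after the
first $n_i$. In this smaller system the arrivals at $x_i$ depend only on the earlier
sites, so (\ref{Estep}) applies conditionally on them. The intervals $(f(n_i),n_i]$
are disjoint and $n_{i+1}\le n_i/2$. Hence $x$ receives $n_k$ blocks, except on an
event of probability at most
\[
C\int_{n_k}^\infty\frac{dq}{\Psi(q)}+\frac C{n_k}\to0.
\]

It remains to control the timing. The mean occupation numbers $a_i$ of the sites
$x_i$ in the smaller system satisfy $a_i(\delta)\le\rho^*(\delta)$ and
$a_i'\le a_{i-1}/2-a_i$, where $a_{-1}=0$. So $a_i(\delta+t)\le\rho^*(\delta)e^{-t/2}$,
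and the mean number of arrivals at $x$ after time $\delta$ is at most
$\rho^*(\delta)$. The number of arrivals before time $\delta$ therefore tends to
infinity in probability. On the other hand, the mean number of arrivals that occur
before time $\delta$ and before $x$ first holds $j$ blocks is at most
$j+\delta\Psi(j)$. This proves the proposition.
\endpf

\begin{Theorem}
\label{Tshape}
Start $n$ blocks at the origin of $\bZ^d$, $d\ge1$, and fix $t>0$ and
$\eps\in(0,1)$. As $n\to\infty$,
\begin{itemize}
\item[(i)] $\sup_{s\le t}\sum_{|x|>(1+\eps)R(n)}\rho_s(x)\to0$,
\item[(ii)] $\rho_t(x)\to\rho^*(t)$ uniformly in $|x|\le(1-\eps)R(n)$,
\item[(iii)] $N_t/R(n)^d\to\frac{2^d}{d!}\,\rho^*(t)$ in $L^1$.
\end{itemize}
\end{Theorem}
{\em Proof.}
Part (i) follows from Proposition \ref{Pout}.

(ii) Let $\rho^{(j)}(t)$ be the mean number of blocks at $0$ when we start with $j$
blocks at each site of $B(0,j)$. It is continuous in $t$, and increases to
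$\rho^*(t)$ as $j\to\infty$. By Proposition \ref{Pin}, with probability $1-o(1)$ each
site of $B(x,j)$ holds at least $j$ blocks at some first time before $\delta$. Choose
$j$ of them. With probability at least $1-C_j\delta$ they neither move nor merge with
each other until time $\delta$. Hence
$\rho_t(x)\ge(1-C_j\delta-o(1))\rho^{(j)}(t-\delta)$. Let $n\to\infty$, then
$\delta\to0$, and then $j\to\infty$.

(iii) Couple $\xi_t\le\xi_t^*$. By (i) and (ii),
$E|N_t-\sum_{|x|\le R}\xi^*_t(x)|=o(R^d)$. The process started from $j$ blocks at each
site of $B(x,j)\cup B(y,j)$ approximates $\xi^*_t$ at $x$ and at $y$ to within
$\rho^*(t)-\rho^{(j)}(t)$ in $L^1$. Its values at these two sites become independent
as $|x-y|\to\infty$, because the two groups of walks are unlikely to visit a common
site by time $t$. So $\xi_t^*(x)$ and $\xi_t^*(y)$ are asymptotically independent.
Truncation and a second moment computation give the $L^1$ law of large numbers for
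$\xi^*_t$. Finally, $|B(0,R)|\sim(2R)^d/d!$.
\endpf

\noindent
{\bf Example.}
For Kingman's coalescent $f(q)\sim2\log q$, and $R(n)\sim\log^*n$. For the
Beta$(2-\alpha,\alpha)$-coalescent with $1<\alpha<2$, the function $f$ is of order
$q^{2-\alpha}$, and
\[
R(n)\sim\frac{\log\log n}{|\log(2-\alpha)|}.
\]
If $\gamma_b$ is of order $b(\log b)^\beta$ with $\beta>1$, then
$R(n)\sim\log n/(\beta\log\log n)$.
\endrm

\section{Uniform estimates by capacity}
\label{CAP}

We now consider an arbitrary sample $(n_x)$, and associate with it the set
\[
A:=\bigcup_{x:\,n_x\ge1}B(x,R(n_x)).
\]
If all $n_x\le2$, this is just the set of sampled sites.

\begin{Theorem}
\label{Tcap}
Let $d\ge1$ and assume (\ref{Edown}). There are constants $c,C\in(0,\infty)$,
depending only on $\la$ and $d$, such that for every sample and every $t\ge1$,
\[
c\,g(t)\,\Cp_t(A)\le E[N_t]\le C\,g(t)\,\Cp_t(A).
\]
Moreover, the random variables $\log\big(N_t/(g(t)\Cp_t(A))\big)$, indexed by all
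samples and all $t\ge1$, form a tight family. For $d\ge3$ both statements include
$t=\infty$.
\end{Theorem}

The proof needs two lemmas and a proposition. Let $\nabla_i$ be the forward
difference in direction $i$, and
$\DD(\eta):=-2\langle\eta,\Delta\eta\rangle=d^{-1}\sum_i\|\nabla_i\eta\|_2^2$.
Convolution with $G_t$ is the inverse of $t^{-1}-2\Delta$, so the Dirichlet principle
reads
\begin{equation}
\label{Edirichlet}
\Cp_t(A)=\min\{\DD(\eta)+t^{-1}\|\eta\|_2^2:\ \eta\ge1\mbox{ on }A\}.
\end{equation}
The minimizer takes values in $[0,1]$. The first lemma uses an observation of
Kinnunen \cite{Ki}.

\begin{Lemma}
\label{Ldilate}
Let $r_x,r_x'\ge0$ be finitely many radii with $r'_x+1\le a(r_x+1)$. Then, for all $t$,
\[
\Cp_t\Big(\bigcup_xB(x,r_x')\Big)\le C(a,d)\,\Cp_t\Big(\bigcup_xB(x,r_x)\Big).
\]
\end{Lemma}
{\em Proof.}
Let $\eta$ be the minimizer for the set on the right, and let ${\cal M}$ be the
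centered Hardy--Littlewood maximal operator on $\bZ^d$. Then ${\cal M}\eta\ge c(a,d)$
on each $B(x,r'_x)$. As ${\cal M}$ is sublinear and commutes with translations,
$|\nabla_i{\cal M}\eta|\le{\cal M}(\nabla_i\eta)$. Since ${\cal M}$ is bounded on
$\ell^2$, the claim follows from (\ref{Edirichlet}).
\endpf

Let $\sigma_y$ be the first time at which the site $y$ is occupied. If
$\sigma_y\le1$, attach a {\em tag} $y$ to one of the blocks at $y$ at that time. Tags
are inherited in mergers. For a probability measure $\nu$ on $\bZ^d$ and a block $b$,
let $\nu(b)$ be the $\nu$-measure of the set of tags that $b$ carries.

\begin{Lemma}
\label{Ltags}
For $t\ge1$, with the sum on the left running over the blocks at time $t$,
\[
E\Big[\sum_b\nu(b)^2\Big]\le\frac C{g(t)}\sum_{x,y}\nu(x)\nu(y)G_t(x-y).
\]
\end{Lemma}
{\em Proof.}
By symmetry it suffices to bound the probability that $\sigma_x\le\sigma_y\le1$ and
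that the tags $x$ and $y$ are in one block at time $t$. After time $\sigma_x$ the tag
$x$ performs a random walk $X$. By (\ref{Etwo}), the conditional probability given the
past at time $\sigma_y$ is at most $CG_t(X(\sigma_y)-y)/g(t)$. This remains true if the
two tags are already in one block, since $G_t(0)\ge cg(t)$. Now
$e^{-r/2t}G_t(X(r)-y)$, $r\ge\sigma_x$, is a supermartingale. Optional stopping gives
the bound $CG_t(x-y)/g(t)$.
\endpf

The next proposition is the main step. It bounds the number of blocks that have
escaped from the region where a given function $\eta$ is close to $1$.

\begin{Proposition}
\label{Pweight}
Let $\eta:\bZ^d\to[0,1]$ be square summable. For any sample, put
\[
\eta_s:=P_s\eta,\qquad\theta_s:=1-\eta_s,\qquad H(s):=\sum_x\rho_s(x)\theta_s(x)^4.
\]
Then for all $t\ge1$,
\[
H(t)\le C\sup_{1\le s\le2}H(s)+Cg(t)\min\{\DD(\eta),\ t\|\Delta\eta\|_2^2\}.
\]
\end{Proposition}
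{\em Proof.}
Fix $s\in[1,t/2]$. We compare $H(2s)$ with $H(s)$. Tile $\bZ^d$ by cubes $Q$ of side
$\lceil\sqrt s\rceil$, and set
\[
M:=s^{d/2-1}g(t)\ge m(s),\qquad k_Q:=\sum_{x\in Q}\rho_s(x),\qquad
\theta_Q:=\min_Q\theta_s.
\]
By Lemma \ref{Ldens}, $k_Q\le CM$. For a walk $X$ started at $x$ let
$D:=\theta_{2s}(X(s))-\theta_s(x)$, and define
\[
e_Q:=\max_{x\in Q}\big\{(E_xD)^2+E_x[D^4]+(\theta_s(x)-\theta_Q)^4\big\}.
\]
At time $s$ split the blocks into classes according to their cubes, and run the
construction of Section \ref{CON} separately for each class. This can only increase
$H(2s)$. The contribution of a class is that of all its walks, minus that of the
removed ones.

For the first part, expand $(\theta_s(x)+D)^4$. Since $\theta_s\le1$,
$\theta_s|D|^3\le\theta_s^2D^2+D^4$ and
$\theta_s(x)^2\le2\theta_Q^2+2\sqrt{e_Q}$, we get
\[
E_x[\theta_{2s}(X(s))^4]\le\theta_s(x)^4+C\big(\theta_Q^2\sqrt{e_Q}+e_Q\big),
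\qquad x\in Q.
\]
For the second part, note that $\theta_{2s}(X(s))^4\ge\theta_Q^4/8-D^4$. By Lemma
\ref{Lloss} and Jensen's inequality, the mean number of removals in the class of $Q$
is at least
\[
c\,\frac{k_Q(k_Q-1)}{M+k_Q}\ge c\,\frac{k_Q^2}M-C\,\frac{k_Q}M.
\]
Together these estimates give
\[
H(2s)-H(s)\le\sum_Q\Big(Ck_Q\theta_Q^2\sqrt{e_Q}-c\,\frac{k_Q^2\theta_Q^4}M
+Ck_Qe_Q+C\,\frac{k_Q\theta_Q^4}M\Big).
\]
The first two terms in the bracket add up to at most $CMe_Q$, and the third is also
at most $CMe_Q$. Hence
\begin{equation}
\label{Erec}
H(2s)\le(1+C/M)H(s)+CM\sum_Qe_Q.
\end{equation}

Next we show that
\begin{equation}
\label{Eerr}
\sum_Qe_Q\le Cs^{2-d/2}\|\Delta\zeta\|_2^2,\qquad\zeta:=\eta_{s/2}.
\end{equation}
By (\ref{Eheat}), $\sum_Q\max_{x\in Q}p_{s/2}(x-y)\le Cs^{-d/2}$ for every $y$. So by
Jensen's inequality, for any $h$,
\begin{equation}
\label{Emax}
\sum_Q\max_Q|P_{s/2}h|^q\le Cs^{-d/2}\|h\|_q^q,\qquad q=2,4.
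\end{equation}
Summation by parts and $0\le\zeta\le1$ give
$\|\nabla_i\zeta\|_4^4\le3\|\nabla_i^2\zeta\|_2\|\nabla_i\zeta\|_4^2$, and Plancherel's
identity gives $\|\nabla_i^2\zeta\|_2\le2d\|\Delta\zeta\|_2$. Therefore
\begin{equation}
\label{EGN}
\|\nabla_i\zeta\|_4^4\le C\|\Delta\zeta\|_2^2.
\end{equation}
We also have $\|P_r\zeta-\zeta\|_4^4\le\|P_r\zeta-\zeta\|_2^2\le r^2\|\Delta\zeta\|_2^2$.
Now apply (\ref{Emax}) to each of the three terms in $e_Q$.
\begin{itemize}
\item We have $E_xD=P_{s/2}h(x)$ with $h=\zeta-P_{2s}\zeta$, and
$\|h\|_2^2\le4s^2\|\Delta\zeta\|_2^2$.
\item Given the increment $X(s)-x=z$, we have $D=P_{s/2}h(x)$ with
$h=\zeta-(P_s\zeta)(\cdot+z)$. By (\ref{EGN}),
$\|h\|_4^4\le C(s^2+|z|^4)\|\Delta\zeta\|_2^2$, and the mean of $|z|^4$ is at most $Cs^2$.
\item On $Q$ we have $(\theta_s-\theta_Q)^4\le Cs^2\max_i\max_Q|P_{s/2}\nabla_i\zeta|^4$,
and (\ref{EGN}) applies again.
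\end{itemize}
This proves (\ref{Eerr}). So the last term in (\ref{Erec}) is at most
$Cg(t)\,s\|\Delta\eta_{s/2}\|_2^2$.

Iterate (\ref{Erec}) over the scales $s=t/2,t/4,\ldots$ that are at least $1$. In every
dimension $\sum_ss^{1-d/2}\le Cg(t)$, so the product of the factors $1+C/M$ is bounded.
Finally $\sum_ss\beta^2e^{-\beta s}\le C\min\{\beta,t\beta^2\}$ for $\beta\ge0$. By the
spectral theorem for $-\Delta$, this gives
$\sum_ss\|\Delta\eta_{s/2}\|_2^2\le C\min\{\DD(\eta),t\|\Delta\eta\|_2^2\}$.
\endpf

{\em Proof of Theorem \ref{Tcap}.}
We begin with the upper bound. Let $A^+:=\bigcup_{x:n_x\ge1}B(x,2k(n_x))$, with
$k(\cdot)$ from Proposition \ref{Pout}. Since $k(n)\le C(R(n)+1)$, Lemma \ref{Ldilate}
gives $\Cp_t(A^+)\le C\,\Cp_t(A)$. Let $s\in[1,2]$, and split the sample into classes by
site. By Proposition \ref{Pout}, the class of $x$ contributes at most $Ce^{-2|y-x|}$ to
$\rho_s(y)$ when $y\notin A^+$. On $A^+$ we have $\rho_s\le\rho^*(1)$. Thus
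\[
\rho_s(y)\le C\sum_{x\in A^+}e^{-|y-x|},\qquad y\in\bZ^d.
\]
Let $\eta$ be the minimizer in (\ref{Edirichlet}) for $A^+$. For $x\in A^+$ we have
$\theta_s(x+z)=\eta(x)-\eta_s(x+z)$. Since $\theta_s^4\le\theta_s^2$,
\[
H(s)\le C\sum_ze^{-|z|}\|\eta-\eta_s(\cdot+z)\|_2^2\le C\,\DD(\eta).
\]
As $1\le8\theta_t^4+8\eta_t^2$, Proposition \ref{Pweight} and Lemma \ref{Ldens} yield
\[
E[N_t]\le8H(t)+8\rho^*(t)\|\eta\|_2^2
\le Cg(t)\big(\DD(\eta)+t^{-1}\|\eta\|_2^2\big)=Cg(t)\,\Cp_t(A^+).
\]

For the lower bound fix $\eps\in(0,1/6]$. By Proposition \ref{Pin} and monotonicity,
there is $\bar n$ such that $P[\sigma_y\le1]\ge1-\eps$ whenever $n_x\ge\bar n$ and
$|y-x|\le R(n_x)/2$. Let $A^-$ consist of these sites $y$ and of all sampled sites. By
Lemma \ref{Ldilate}, $\Cp_t(A^-)\ge c_\eps\Cp_t(A)$. Let $\nu$ be the minimizing measure
for $A^-$. Then $\sum_b\nu(b)\ge1/2$ with probability at least $1-2\eps$. By the
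Cauchy--Schwarz inequality,
\begin{equation}
\label{ECS}
N_t\ge\Big(\sum_b\nu(b)\Big)^2\Big/\sum_b\nu(b)^2.
\end{equation}
Lemma \ref{Ltags} and Markov's inequality now give
\[
P\big[N_t\ge c_\eps\,g(t)\,\Cp_t(A)\big]\ge1-3\eps.
\]
This implies the lower bound on the mean. Together with the upper bound it also
implies tightness. For $d\ge3$ let $t\to\infty$, and use that $N_t\downarrow N_\infty$ and
$G_t\uparrow G_\infty$.
\endpf

\noindent
{\bf Example.}
For $d\ge3$ and $r\ge1$, the capacity $\Cp_t(B(0,r))$ is of order $r^d/t+r^{d-2}$. So
$n\ge3$ individuals from one site have on the order of $R(n)^d/t+R(n)^{d-2}$ ancestors, for
all $1\le t\le\infty$. If one individual is taken from each site of a segment of length
$L$ in $\bZ^3$, then $N_\infty$ is of order $L/\log L$. For an $L\times L$ square it is of
order $L$, just as for the full cube.
\endrm

\section{Asymptotics for large samples}
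\label{ASY}

In this section $d\ge2$, so that $g$ is slowly varying and $m(t)\to\infty$. We consider
samples indexed by a length scale $L\to\infty$. We write $m:=m(L^2)$ and
\[
\mu^L_t:=\frac1m\sum_x\xi_{tL^2}(x)\,\delta_{x/L}.
\]
Thus $m\sim L^{d-2}/\kappa$ for $d\ge3$, and $m\sim(\log L)/\pi$ for $d=2$. Finite measures
on $\bR^d$ carry the weak topology.

Let $\bar p_t$ and $\bar P_t$ be the heat kernel and the semigroup of $\frac1{2d}\nabla^2$ on
$\bR^d$. For bounded integrable $u\ge0$, let $S_tu$ be the solution of
\begin{equation}
\label{Epde}
\partial_tu_t=\frac1{2d}\nabla^2u_t-\frac12u_t^2
\end{equation}
with initial value $u$. We use the standard facts that $S_tu\le\min\{\bar P_tu,2/t\}$ and
\begin{equation}
\label{Econtract}
\|(S_tu-S_tv)_+\|_1\le\|(u-v)_+\|_1.
\end{equation}
Let $K\subset\bR^d$ be compact and convex, with $0$ in its interior. Define
\[
U^K_t:=\lim_{a\to\infty}S_t(a1_K).
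\]
This is an increasing limit of solutions bounded by $2/t$, so it is a classical solution
of (\ref{Epde}) for $t>0$.

\medskip\noindent
{\bf Definition.}
The samples {\em fill $K$ on scale $L$} if, for every $\eps\in(0,1)$,
\begin{itemize}
\item[(a)] $P[\sigma_x\le1]\to1$ uniformly in the sites $x\in(1-\eps)LK$,
\item[(b)] $\sup_{1\le s\le2}\sum_{x\notin(1+\eps)LK}\rho_s(x)\to0$.\hfill$\diamond$
\end{itemize}
This clearly holds if we take one individual from each site of $LK$. By Proposition
\ref{Pin} and Theorem \ref{Tshape}(i), it holds for $n$ individuals at the origin, with
$L=R(n)$ and $K$ the unit $\ell^1$-ball.

\begin{Theorem}
\label{Thydro}
Suppose that the samples fill $K$ on scale $L$. Then for every $t>0$ the function $U^K_t$ is
integrable, and
\[
\mu^L_t\to U^K_t(x)\,dx\quad\mbox{in probability}.
\]
If $d\ge3$, then $N_\infty/m$ converges in probability to
$\lim_{t\to\infty}\|U^K_t\|_1\in(0,\infty)$.
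\end{Theorem}

We first compute the asymptotics for one pair, and then show that every limit point solves
(\ref{Epde}). The initial condition is identified last.

\begin{Lemma}
\label{Lkernel}
Fix $\eps,\delta\in(0,1]$ and a bounded, uniformly continuous function $h$. Uniformly in
$x,y\in L^{-1}\bZ^d$ with $|x-y|\ge\eps$,
\begin{align*}
&m\,E_{Lx,Ly}\big[h(X_2(\delta L^2)/L);\ \tau\le\delta L^2\big]\\
&\qquad=\int_0^\delta\!\!\int\bar p_r(w-x)\bar p_r(w-y)\bar P_{\delta-r}h(w)\,dw\,dr+o(1).
\end{align*}
\end{Lemma}
{\em Proof.}
Apply (\ref{Erenew}) to $F(r,z)=F_0(r/L^2,z/L)$, where $F_0\ge0$ is bounded, uniformly
continuous, and vanishes after time $2$. By the local central limit theorem, and the bound
$p_r(Lx-Ly)\le C(\eps L)^{-d}$ for small times, the left side is
\[
L^{2-d}\Big(\iint\bar p_r(w-x)\bar p_r(w-y)F_0(r,w)\,dw\,dr+o(1)\Big).
\]
Consider the measure $\lambda^{-1}\delta_{(0,0)}+p_r(z)^2dr$ on $[0,2L^2]\times\bZ^d$. Its total
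mass is asymptotic to $g(L^2)$. For fixed $\eps'>0$, the set where $r>\eps'L^2$ or $|z|>\eps'L$
has mass $O(L^{2-d})=o(g(L^2))$. Hence the right side of (\ref{Erenew}) is
\[
g(L^2)\big(E[F(\tau,X_1(\tau));\,\tau<\infty]+o(1)P[\tau\le2L^2]\big),
\]
and $P[\tau\le2L^2]=O(1/m)$ by (\ref{Etwo}). So $m$ times the law of $(\tau/L^2,X_1(\tau)/L)$ is
asymptotic to $\bar p_r(w-x)\bar p_r(w-y)\,dr\,dw$, when tested against $F_0$. The time marginal of
this measure has density at most $C\eps^{-d}$, so we may insert the indicator of $\{r\le\delta\}$.
The lemma follows from the strong Markov property at $\tau$ and the central limit theorem.
\endpf

\begin{Proposition}
\label{Psolve}
Let ${\cal T}$ be the set of positive rational multiples of some positive number. Suppose that,
for some sequence of samples, $(\mu^L_t)_{t\in{\cal T}}$ converges in law to
$(\mu_t)_{t\in{\cal T}}$. Then almost surely each $\mu_t$ has a bounded density $u_t$, and
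$u_t=S_{t-s}u_s$ for all $s<t$ in ${\cal T}$.
\end{Proposition}
{\em Proof.}
Fix $s_0\in{\cal T}$ and $a<\infty$. We condition on the configuration at time $s_0L^2$, and work
on the event that it has fewer than $am$ blocks. Constants may depend on $s_0$ and $a$. Let
$s\ge2s_0$ and $\delta\le1$ belong to ${\cal T}$.

The blocks at time $sL^2$ are a subfamily of independent walks started at time $s_0L^2$. So the
mean number of ordered $k$-tuples of distinct blocks at $x_1,\ldots,x_k$ is at most
$\prod_i\bar\rho(x_i)$, where $\bar\rho:=P_{(s-s_0)L^2}\xi_{s_0L^2}$ satisfies
\begin{equation}
\label{Efact}
\sum_x\bar\rho(x)\le am,\qquad\bar\rho\le CmL^{-d}=Cg(L^2)/L^2.
\end{equation}
By the law of large numbers for these walks, $\mu_s$ has a density $u_s\le C$ with
$\|u_s\|_1\le a$ on the event $\Omega_a:=\{\mu_{s_0}(\bR^d)<a\}$.

Restart the construction at time $sL^2$ and run it for time $\delta L^2$. Let $Z_i$ be the final
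position of walk $i$, divided by $L$. Let $\EE$ be the set of marked pairs, viewed as edges, and
let $T$ be the number of ordered pairs of distinct adjacent edges. An isolated edge causes the
removal of its larger label and of nothing else. In every other component the number of removals
is at most the number of edges. Therefore
\begin{equation}
\label{Ebonf}
\Big\|\mu^L_{s+\delta}-\frac1m\sum_i\delta_{Z_i}+\frac1m\sum_{\{i<j\}\in\EE}\delta_{Z_j}\Big\|_{TV}
\le\frac{2T}m.
\end{equation}
By (\ref{Efact}), (\ref{Etwo}), (\ref{Ethree}) and the slow variation of $g$, we have
$E|\EE|\le Cm$ and $E[T]\le Cm\delta^2$ for large $L$.

Let $h\ge0$ be bounded and uniformly continuous. The first sum in (\ref{Ebonf}), with its factor
$1/m$, integrates $h$ to $\langle\mu^L_s,\bar P_\delta h\rangle+o(1)$ in probability. For the second,
put $\Sigma:=m^{-1}\sum_{\{i<j\}\in\EE}h(Z_j)$.

We claim that the conditional variance of $\Sigma$, given the configuration at time $sL^2$, has mean
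$O(1/m)$. Equal and adjacent edges contribute $O(E[|\EE|+T]/m^2)$. Given the paths, two disjoint pairs
are marked independently, unless all four walks are at one site at some time. So their covariance
is at most $\|h\|_\infty^2$ times the probability of such a meeting. Four walks that meet stay
together for a unit of time with probability at least $e^{-4}$. By (\ref{Efact}), the mean number of
quadruples that meet is therefore at most $CL^2m(g(L^2)/L^2)^3=o(m)$. This proves the claim.

For the conditional mean of $\Sigma$, apply Lemma \ref{Lkernel} to the pairs at distance at least
$\eps L$. By (\ref{Efact}) and (\ref{Etwo}), the mean contribution of the other pairs is at most
$C\|h\|_\infty L^{-2}\sum_{|z|\le\eps L}G_{L^2}(z)$. This vanishes as $L\to\infty$ and then $\eps\to0$.
Hence, jointly with the measures, $\Sigma$ converges in law to
$\frac12\int_0^\delta\langle(\bar P_ru_s)^2,\bar P_{\delta-r}h\rangle\,dr$.

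Now test (\ref{Ebonf}) against countably many functions and use Fatou's lemma. We obtain
\[
E\Big[\Big\|u_{s+\delta}-\bar P_\delta u_s
+\frac12\int_0^\delta\bar P_{\delta-r}\big((\bar P_ru_s)^2\big)\,dr\Big\|_1;\ \Omega_a\Big]\le C\delta^2.
\]
By Duhamel's formula, the same norm with $S_\delta u_s$ in place of $u_{s+\delta}$ is at most
$\delta^2\|u_s\|_\infty^2\|u_s\|_1$. Thus $E[\|u_{s+\delta}-S_\delta u_s\|_1;\Omega_a]\le C\delta^2$.
Divide $[s,t]$ into intervals of length $\delta$ and use (\ref{Econtract}). This gives
$E[\|u_t-S_{t-s}u_s\|_1;\Omega_a]\le C(t-s)\delta$. Let $\delta\to0$, then $a\to\infty$, and then
$s_0\to0$.
\endpf

A solution of (\ref{Epde}) in $d\ge2$ is not determined by the set on which its mass blows up at time
$0$, see Marcus and V\'eron \cite{MV}. We therefore prove blow-up at each interior point of $K$, and
conclude by a classical dilation argument.

\medskip
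{\em Proof of Theorem \ref{Thydro}.}
{\em Step 1: tightness.}
Fix $\eps\in(0,1)$, and a smooth $\chi:\bR^d\to[0,1]$ that equals $1$ on $(1+\eps/2)K$ and vanishes off
$(1+3\eps/4)K$. Apply Proposition \ref{Pweight} to $\eta=\chi(\cdot/L)$, for which
$\|\Delta\eta\|_2^2\le C_\eps L^{d-4}$. For $s\in[1,2]$, the function $\theta_s$ is exponentially small in
$L$ on $(1+\eps/4)LK$. So $\sup_{1\le s\le2}H(s)\to0$, by (b) and Lemma \ref{Ldens}. For small $t$ we have
$\theta_{tL^2}\ge1/2$ off $(1+\eps)LK$, and hence
\begin{equation}
\label{Eoutside}
\limsup_LE\big[\mu^L_t\big(\bR^d\setminus(1+\eps)K\big)\big]\le C_\eps t.
\end{equation}
By Lemma \ref{Ldens}, $\limsup_LE[\mu^L_t((1+\eps)K)]\le C_K/t$. At later times the blocks are dominated by
independent walks. As $t$ in (\ref{Eoutside}) can be arbitrarily small, $(\mu^L_t)_L$ is tight for every
$t>0$.

Choose ${\cal T}$ to contain the time in the statement, and let $(u_t)$ be a subsequential limit as in
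Proposition \ref{Psolve}. It extends to a classical solution of (\ref{Epde}) on $t>0$, with $u_t\le2/t$.
We have to show that $u=U^K$ almost surely.

{\em Step 2: upper bound.}
We have $u_s\le(2/s)1_{(1+\eps)K}+u_s1_{\bR^d\setminus(1+\eps)K}$. By (\ref{Econtract}) and
(\ref{Eoutside}), for small $s\in{\cal T}$,
\[
E\big\|\big(u_t-U^{(1+\eps)K}_{t-s}\big)_+\big\|_1\le C_\eps s.
\]
Let $s\to0$ to get $u_t\le U_t^{(1+\eps)K}$. By scaling, $U^{aK}_t(x)=a^{-2}U^K_{t/a^2}(x/a)$. Letting
$\eps\to0$ gives $u_t\le U^K_t$.

{\em Step 3: lower bound.}
Let $x$ be an interior point of $K$, and let $s\in{\cal T}$ be so small that $B(x,\sqrt s)$ lies in the
interior of $K$. Let $\nu$ be uniform on the sites of $B(Lx,L\sqrt s)$. Since $\sum_zG_{sL^2}(z)=sL^2$,
Lemma \ref{Ltags} gives $E[\sum_b\nu(b)^2]\le C/m(sL^2)$ at time $sL^2$, and $m(sL^2)\sim s^{d/2-1}m$.

Let $a\ge2$. By (a) and Chebyshev's inequality, each of these tags exists and lies in $B(Lx,aL\sqrt s)$ at
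time $sL^2$, with probability at least $1-Ca^{-2}-o(1)$. Apply (\ref{ECS}) to the blocks in this ball, and
let $L\to\infty$. We get
\[
P\Big[\int_{B(x,a\sqrt s)}u_s\ge a^{-2}s^{d/2-1}\Big]\ge1-Ca^{-2}.
\]
Since $u_r\le2/r$, equation (\ref{Epde}) implies $u_{2s}\ge\frac12\bar P_su_s$. So on the above event
$u_{2s}(x)\ge c(a)/s$. Consequently $u_s(x)\to\infty$ in probability as $s\to0$ in ${\cal T}$.

It follows that $\min\{u_s,a\}1_K\to a1_K$ in $L^1(\bR^d)$, in probability, for every $a$. Now
$u_t\ge S_{t-s}(\min\{u_s,a\}1_K)$, so (\ref{Econtract}) gives $u_t\ge S_t(a1_K)$. Hence $u_t\ge U^K_t$.
This proves the convergence of $\mu^L_t$ and the integrability of $U^K_t$.

{\em Step 4: infinite time.}
Let $d\ge3$ and $t\ge2$. Given the configuration at time $L^2$, a pair of walks is marked after time $tL^2$
with probability at most $\lambda\int_{(t-1)L^2}^\infty p_{2r}(0)\,dr\le Ct^{1-d/2}/m$. So the conditional
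mean of $(N_{tL^2}-N_\infty)/m$ is at most $Ct^{1-d/2}(N_{L^2}/m)^2$. Since $N_{L^2}/m$ is tight,
$N_\infty/m\to\lim_t\|U^K_t\|_1$ in probability. Finally, $\|U^K_t\|_1$ decreases at relative rate at most
$\frac12\|U^K_t\|_\infty=O(t^{-d/2})$. This is integrable at infinity, so the limit is positive.
\endpf

For a sample from one site, Theorem \ref{Thydro} turns the long time estimates of \cite{ABL} into limits,
and extends them to every $\la$ that satisfies (\ref{Edown}).

\begin{Corollary}
Start $n$ blocks at the origin, and let $R=R(n)$. Let $K$ be the unit $\ell^1$-ball and
$c_d(t):=\|U^K_t\|_1$. Then for $t>0$, in probability as $n\to\infty$,
\[
\frac{N_{tR^2}}{\log R}\to\frac{c_2(t)}\pi\quad(d=2),\qquad
\frac{N_{tR^2}}{R^{d-2}}\to\frac{c_d(t)}\kappa\quad(d\ge3).
\]
For $d\ge3$ we also have $N_\infty/R^{d-2}\to c_d/\kappa$, where $c_d:=\lim_{t\to\infty}c_d(t)\in(0,\infty)$.
\end{Corollary}

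{\em Remark.}
For simple random walk migration, the Kingman coalescent in \cite[Theorem 13]{LS} starts from $N_\infty$
blocks. Theorem \ref{Tcap} gives the order of this number for every sample. The corollary gives its
asymptotic value for a large sample from one colony, and shows that it depends on $\la$ only through
$\kappa$ and $R(n)$.
\endrm

\end{document}
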